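\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SRA}{\operatorname{SRA}}
\newcommand{\DSE}{\operatorname{DSE}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\numberwithin{equation}{section}

\begin{document}

\title[Small angles in self-contracted curves]{Small angles in self-contracted curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V. Zolotov showed that a bounded self-contracted curve of infinite length passes through arbitrarily large sets with small rough angles. Hence bounded self-contracted curves are rectifiable in every metric space without such sets.

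We give a short proof based on one stopping-time lemma and the pigeonhole principle. It works for every angle parameter $0<\alpha<1$, whereas the original argument assumes $\alpha>\frac12$, and it gives an explicit bound for the length.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Self-contracted curves}
By a curve in a metric space $(X,d)$ we mean any map $\gamma:I\to X$, continuous or not, defined on an interval $I\subset\R$. It is \textit{self-contracted} if
$$d(\gamma(t_2),\gamma(t_3))\le d(\gamma(t_1),\gamma(t_3))\quad\text{whenever } t_1\le t_2\le t_3.$$
Its \textit{length} is the supremum of the sums $\sum_{i<n} d(\gamma(t_i),\gamma(t_{i+1}))$ over all monotone sequences $t_1,\dots,t_n$ in $I$. Curves of finite length are called \textit{rectifiable}.

Daniilidis, Ley and Sabourau \cite{DLS} introduced self-contracted curves in order to study gradient flows of convex and quasiconvex functions. Rectifiability of bounded self-contracted curves was first obtained by arguments that use the geometry of the ambient space:
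\begin{itemize}
\item in the plane \cite{DLS} and in $\R^n$ \cite{DDDL,LMV},
\item in Riemannian manifolds \cite{DDDR},
\item in normed spaces of finite dimension \cite{Le,ST},
\item in a class of $\CAT(0)$-spaces \cite{Oh}.
\end{itemize}

Zolotov found a purely metric sufficient condition. For $\alpha>\frac12$ the following statement is his main result \cite[Theorem 1]{Z}.

\begin{theorem}\label{Rect}
Let $0<\alpha<1$. Suppose that a metric space $X$ is $\SRA(\alpha)$-free, or that it is proper and locally $\SRA(\alpha)$-free (see Definition \ref{defFree}). Then all bounded self-contracted curves in $X$ are rectifiable.
\end{theorem}

The purpose of this note is to give a short, self-contained proof. As in \cite{Z}, the theorem is deduced from a statement about finite metric spaces, Theorem \ref{Finite} below, and it is the proof of that statement which we simplify.

\subsection{$\SRA(\alpha)$ subsets of self-contracted curves}
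The definitions in this subsection and the next come from \cite{Z}. The first one originates in the work of Le Donne, Rajala and Walsberg on snowflakes \cite{LRW}.

\begin{definition}
Let $0<\alpha<1$. A metric space satisfies the \textit{small rough angles} condition $\SRA(\alpha)$ if any three of its points $x,y,z$ obey
$$d(x,y)\le\max\{d(x,z)+\alpha d(z,y),\ \alpha d(x,z)+d(z,y)\}.$$
\end{definition}

The inequality is trivial when two of the points coincide. So the condition says that every side of every triangle is at most one of the other two sides plus $\alpha$ times the remaining one.

\begin{definition}
A \textit{discrete self-expanding} ($\DSE$) space is a metric space consisting of $n\ge2$ distinct points $x_1,\dots,x_n$ such that
\begin{equation}\label{dse}
d(x_i,x_j)\le d(x_i,x_l)\quad\text{whenever } i\le j\le l.
\end{equation}
For such a space $X$ we put
$$L(X)=\sum_{i=1}^{n-1}d(x_i,x_{i+1}),\qquad D(X)=d(x_1,x_n),\qquad \rho(X)=\frac{L(X)}{D(X)}.$$
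\end{definition}

\begin{theorem}\label{Finite}
Let $0<\alpha<1$ and $k\in\N$. Put $N=\lceil 5/\alpha\rceil$ and
$$C(\alpha,k)=(4N)^{N(k-1)}.$$
Then every $\DSE$ space $X$ with $\rho(X)>C(\alpha,k)$ has a $k$-point subset satisfying $\SRA(\alpha)$.
\end{theorem}

For $\alpha>\frac12$, and with a constant defined through a Ramsey number, this is \cite[Theorem 2]{Z}. The proof there has two steps. The first finds many points such that every ordered triple has a small angle at its middle point. It does so by moving a tuple of points along $X$ and tracking a weighted sum of their mutual distances \cite[Lemma 11]{Z}. The second step controls the angle at the first point of each triple. It combines Ramsey's theorem for triples with a geometric series estimate \cite[Lemma 12]{Z}, which is where $\alpha>\frac12$ enters. Lebedeva, Ohta and Zolotov \cite{LOZ} quote the result from \cite{Z}. Durand-Cartagena and Tyson \cite[Theorem 1.3]{DT} extend its proof, again for $\alpha>\frac12$, to roughly self-contracting curves, which we do not consider here.

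We keep Zolotov's division into two steps, and like him we work with sums of distance functions, but we replace both arguments. For the first step, a stopping rule cuts $X$ into segments on which a given function grows slowly, and one of these segments retains a fixed fraction of $\rho(X)$. Repeating this gives nested segments, whose left endpoints are the required points. The second step becomes a single application of the pigeonhole principle to numbers in $[1,2]$.

Stopping rules of this kind are a standard tool in analysis. The idea of bounding the steep part of a self-contracted polygon by a monotone function, and treating the flat part by induction, appears in the work of Stepanov and Teplitskaya on normed spaces \cite{ST}, where the functions are linear coordinates.

\subsection{$\SRA(\alpha)$-free spaces}

\begin{definition}\label{defFree}
A metric space is \textit{$\SRA(\alpha)$-free} if, for some $k\in\N$, none of its $k$-point subsets satisfies $\SRA(\alpha)$. It is \textit{locally $\SRA(\alpha)$-free} if each of its points is the center of an $\SRA(\alpha)$-free open ball.
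\end{definition}

The hypothesis of Theorem \ref{Rect} is verified in \cite{Z,LOZ} for many spaces, among them
\begin{itemize}
\item complete reversible $C^\infty$-Finsler manifolds,
\item complete, locally compact $\CAT(\kappa)$-spaces and Busemann spaces whose geodesics are locally extendable,
\item finite-dimensional Alexandrov spaces of curvature bounded below.
\end{itemize}
We neither use nor reprove those results.

\begin{remark}
The hypothesis of Theorem \ref{Rect} becomes weaker as $\alpha$ decreases, and the theorem fails at $\alpha=0$. Indeed, give $[0,1]$ the snowflake metric $d(s,t)=|s-t|^{1/2}$. The identity curve is self-contracted, and its length is infinite because $n$ equal steps add up to $\sqrt n$ (cf.\ \cite[Section 3]{ST}). Yet no three points $s<t<u$ satisfy $\SRA(0)$, since $d(s,u)>\max\{d(s,t),d(t,u)\}$.
\end{remark}

\section{Notation}
A metric space is \textit{proper} if its closed bounded subsets are compact.

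We order the points of a $\DSE$ space $X$ by their indices. For $a<b$ in $X$, the \textit{segment} $[a,b]$ is the set $\{x\in X: a\le x\le b\}$. It is itself a $\DSE$ space, with $D([a,b])=d(a,b)$. As observed in \cite[Lemma 10]{Z}, the triangle inequality and \eqref{dse} give
\begin{equation}\label{diam}
d(x,y)\le d(a,x)+d(a,y)\le 2d(a,b)\quad\text{for all } x,y\in[a,b].
\end{equation}

Given $f:X\to\R$ and $\theta>0$, we call a segment $[a,b]$ \textit{$(f,\theta)$-flat} if
$$f(x)-f(a)\le\theta\, d(a,x)\quad\text{whenever } a\le x<b.$$
Nothing is required at the right endpoint $b$.

\section{Proof of Theorem \ref{Finite}}

\begin{lemma}\label{Stop}
Let $X=\{x_1,\dots,x_n\}$ be a $\DSE$ space and $0<\theta\le1$. Suppose that $f:X\to\R$ satisfies $f(x)-f(x_1)\le 2D(X)$ for all $x<x_n$. Then $X$ has an $(f,\theta)$-flat segment $Y$ with $\rho(Y)\ge\frac{\theta}{4}\rho(X)$.
\end{lemma}

\begin{proof}
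Put $a_0=x_1$. As long as $a_s<x_n$, let $a_{s+1}$ be the first point $x>a_s$ with
\begin{equation}\label{steep}
f(x)-f(a_s)>\theta\, d(a_s,x),
\end{equation}
and let $a_{s+1}=x_n$ if there is no such point. We obtain $a_0<\dots<a_{p+1}=x_n$. The segments $Y_s=[a_s,a_{s+1}]$ are $(f,\theta)$-flat, and $\sum_{s=0}^p L(Y_s)=L(X)$.

For $s<p$ we have $a_{s+1}\ne x_n$, so \eqref{steep} holds with $x=a_{s+1}$. Adding these inequalities, and bounding $D(Y_p)$ by \eqref{diam}, we get
$$\sum_{s=0}^{p}D(Y_s)\le\frac{f(a_p)-f(a_0)}{\theta}+2D(X)\le\frac4\theta D(X).$$
Let $Y$ be a segment $Y_s$ with the largest value of $\rho$. Then
\[
L(X)=\sum_{s=0}^p\rho(Y_s)D(Y_s)\le\rho(Y)\cdot\frac4\theta D(X).\qedhere
\]
\end{proof}

Iterating Lemma \ref{Stop} gives our substitute for \cite[Lemma 11]{Z}.

\begin{lemma}\label{Chain}
Let $0<\theta\le 1$, let $m\ge0$ be an integer, and let $X$ be a $\DSE$ space with $\rho(X)>(4/\theta)^m$. Then there are points $y_0\le\dots\le y_m<z$ in $X$ such that
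\begin{equation}\label{middle}
d(y_i,x)\le d(y_i,y_j)+\theta\, d(y_j,x)\quad\text{whenever } i<j \text{ and } y_j\le x\le z.
\end{equation}
\end{lemma}

\begin{proof}
We construct segments $X_0\supset\dots\supset X_m$, $X_j=[y_j,w_j]$, such that $\rho(X_j)>(4/\theta)^{m-j}$ and $X_j$ is $(f_j,\theta)$-flat for the function
$$f_j(x)=\sum_{0\le i<j}d(y_i,x).$$
Since $f_0=0$, we may take $X_0=X$. Suppose that $j<m$ and that $X_j$ has been constructed. For $y_j\le x<w_j$, flatness and \eqref{dse} give
\begin{align*}
f_{j+1}(x)-f_{j+1}(y_j)&=f_j(x)-f_j(y_j)+d(y_j,x)\\
&\le(\theta+1)\,d(y_j,x)\le 2D(X_j).
\end{align*}
So Lemma \ref{Stop} applies to $X_j$ and $f_{j+1}$, and it supplies $X_{j+1}$.

As $\rho(X_m)>1$, the segment $X_m$ has more than two points. Choose $z$ with $y_m<z<w_m$. If $y_j\le x\le z$, then $x<w_j$, and the flatness of $X_j$ reads
$$\sum_{0\le i<j}\big(d(y_i,x)-d(y_i,y_j)\big)\le\theta\, d(y_j,x).$$
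Every summand is nonnegative by \eqref{dse}. Hence each of them is at most $\theta\, d(y_j,x)$, which is \eqref{middle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Finite}]
Apply Lemma \ref{Chain} with $\theta=1/N\le\alpha/5$ and $m=N(k-1)$, and put $r_i=d(y_i,z)>0$. For $i<j$ we have $r_j\le 2r_i$ by \eqref{diam}, and so \eqref{middle} with $x=z$ gives
\begin{equation}\label{apart}
d(y_i,y_j)\ge r_i-\theta r_j\ge(1-2\theta)r_i>0.
\end{equation}
In particular, $y_0,\dots,y_m$ are distinct.

Next we select $k$ indices along which $r_i$ is almost nonincreasing. Let $\mu_j=\min_{i\le j}r_i$. The $N(k-1)+1$ ratios $r_j/\mu_j$ lie in $[1,2]$, which is a union of $N$ intervals of length $\theta$. Hence there is a set $J$ of $k$ indices whose ratios lie in the same interval. For $i<j$ in $J$ we have $\mu_j\le\mu_i\le r_i$, and therefore
$$r_j\le\Big(\frac{r_i}{\mu_i}+\theta\Big)\mu_j\le(1+\theta)r_i.$$
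Since $\theta\le\frac15$, we have $\frac{1+\theta}{1-2\theta}\le1+5\theta\le 1+\alpha$. Together with \eqref{apart} this yields
\begin{equation}\label{first}
r_j\le(1+\alpha)\,d(y_i,y_j)\quad\text{for all } i<j \text{ in } J.
\end{equation}

Now let $i<j<l$ belong to $J$. By \eqref{dse}, \eqref{middle} and \eqref{first}, the three sides of the triangle $y_iy_jy_l$ satisfy
\begin{align*}
d(y_i,y_j)&\le d(y_i,y_l),\\
d(y_i,y_l)&\le d(y_i,y_j)+\alpha\, d(y_j,y_l),\\
d(y_j,y_l)&\le r_j\le(1+\alpha)\,d(y_i,y_j)\le d(y_i,y_l)+\alpha\, d(y_i,y_j).
\end{align*}
Thus the $k$-point set $\{y_j:j\in J\}$ satisfies $\SRA(\alpha)$.
\end{proof}

\section{Proof of Theorem \ref{Rect}}
This deduction follows \cite[Section 5]{Z}.

\begin{proof}[Proof of Theorem \ref{Rect}]
Let $\gamma:I\to X$ be bounded and self-contracted. We first check that, for some $k$, the set $\gamma(I)$ has no $k$-point $\SRA(\alpha)$ subset. This is immediate if $X$ is $\SRA(\alpha)$-free. If $X$ is proper and locally $\SRA(\alpha)$-free, then the closure of $\gamma(I)$ is compact. It is thus covered by finitely many balls $B_1,\dots,B_q$, where $B_s$ has no $k_s$-point $\SRA(\alpha)$ subset. The $\SRA(\alpha)$ condition passes to subsets, so $k=k_1+\dots+k_q$ will do.

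Take $t_1>\dots>t_n$ in $I$ and put $x_i=\gamma(t_i)$. These points satisfy \eqref{dse}, because $\gamma$ is self-contracted. If $x_i=x_l$ for some $i<l$, then \eqref{dse} forces $x_i=x_{i+1}=\dots=x_l$. We can therefore delete repetitions without changing $\sum_{i<n}d(x_i,x_{i+1})$. What remains is either a single point or a $\DSE$ space with no $k$-point $\SRA(\alpha)$ subset. By Theorem \ref{Finite},
$$\sum_{i=1}^{n-1}d(\gamma(t_i),\gamma(t_{i+1}))\le C(\alpha,k)\diam\gamma(I).$$
Hence the length of $\gamma$ is at most $C(\alpha,k)\diam\gamma(I)<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DDDL} A. Daniilidis, G. David, E. Durand-Cartagena and A. Lemenant, \textit{Rectifiability of self-contracted curves in the Euclidean space and applications}, J. Geom. Anal. 25 (2015); arXiv:1211.3227.

\bibitem{DDDR} A. Daniilidis, R. Deville, E. Durand-Cartagena and L. Rifford, \textit{Self-contracted curves in Riemannian manifolds}, J. Math. Anal. Appl. 457 (2018).

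\bibitem{DLS} A. Daniilidis, O. Ley and S. Sabourau, \textit{Asymptotic behaviour of self-contracted planar curves and gradient orbits of convex functions}, J. Math. Pures Appl. 94 (2010); arXiv:0809.0150.

\bibitem{DT} E. Durand-Cartagena and J. T. Tyson, \textit{Metric spaces with small rough angles and the rectifiability of rough self-contracting curves}, arXiv:2504.03362 (2025).

\bibitem{LRW} E. Le Donne, T. Rajala and E. Walsberg, \textit{Isometric embeddings of snowflakes into finite-dimensional Banach spaces}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{LOZ} N. Lebedeva, S. Ohta and V. Zolotov, \textit{Self-contracted curves in spaces with weak lower curvature bound}, arXiv:1902.01594 (2019).

\bibitem{Le} A. Lemenant, \textit{Rectifiability of non Euclidean planar self-contracted curves}, arXiv:1604.02673 (2016).

\bibitem{LMV} M. Longinetti, P. Manselli and A. Venturi, \textit{On steepest descent curves for quasi convex families in $\R^n$}, Math. Nachr. 288 (2015).

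\bibitem{Oh} S. Ohta, \textit{Self-contracted curves in $\CAT(0)$-spaces and their rectifiability}, arXiv:1711.09284 (2017).

\bibitem{ST} E. Stepanov and Y. Teplitskaya, \textit{Self-contracted curves have finite length}, J. London Math. Soc. 96 (2017); arXiv:1707.04922.

\bibitem{Z} V. Zolotov, \textit{Sets with small angles in self-contracted curves}, arXiv:1804.00234 (2018).

\end{thebibliography}

\end{document}
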